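\documentclass[final,1p,times]{elsarticle}

\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newproof{pf}{Proof}

\newcommand{\Cyc}{\mathrm{Cyc}}
\newcommand{\GF}{\mathrm{GF}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\Y}{\mathfrak{Y}}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\begin{document}

\begin{frontmatter}

\title{Primitive Four-class Skew-symmetric Association Schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every translation scheme on an elementary abelian group of order $q$ lifts to a primitive translation scheme of order $q^e$ with the same number of classes, for each odd $e\ge 3$. This yields infinitely many primitive 4-class skew-symmetric schemes that are not pseudocyclic; the smallest splits a $(729,182,55,42)$-strongly regular graph. It also realizes all the putative pseudocyclic character tables of Ma and Wang on $p^3$ vertices, $p$ prime. We then prove a converse. Among primitive translation schemes, the character tables of type I are exactly those obtained by lifting, and type II does not occur. As a consequence we determine the orders of primitive 4-class skew-symmetric translation schemes, except for the orders $p^{2^k}$ with $p\equiv 3 \bmod 4$ and $k\ge 2$.
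\end{abstract}

\end{frontmatter}

\section{Introduction}

\noindent
A {\em $d$-class association scheme} $\X$ on a set $X$ of $n$ vertices is a partition of $X\times X$ into nonempty relations $R_0,\dots,R_d$ whose adjacency matrices satisfy the following conditions:
\begin{enumerate}
\item $A_0=I$, and the transpose of each $A_i$ is one of $A_0,\dots,A_d$;
\item $A_iA_j=\sum_k p_{ij}^kA_k$ for certain integers $p_{ij}^k$, the {\em intersection numbers}.
\end{enumerate}
We consider only commutative schemes; see \cite{BaI84,BCN} for background. Let $E_0=J/n,\dots,E_d$ be the primitive idempotents and write $A_i=\sum_j p_{ji}E_j$. The matrix $P=(p_{ji})$ is the {\em character table} of $\X$, which we regard up to the order of rows and columns. The ranks of the $E_j$ are the {\em multiplicities}. The scheme is {\em pseudocyclic} if $E_1,\dots,E_d$ have equal rank, {\em primitive} if $R_1,\dots,R_d$ are connected, and {\em skew-symmetric} if $R_i^{\T}\ne R_i$ for $i\neq0$. Merging each $R_i$ with $R_i^{\T}$ gives the {\em symmetrization} of $\X$, of which $\X$ is a {\em fission}. A 4-class skew-symmetric scheme is thus a fission of a strongly regular graph.

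Let $G$ be a finite abelian group with character group $\widehat G$. Put $\chi(C)=\sum_{x\in C}\chi(x)$ for $C\subseteq G$, and $\hat v(\chi)=\sum_x v(x)\chi(x)$ for a function $v$ on $G$. A partition of $G$ into {\em classes} $C_0=\{0\},C_1,\dots,C_d$, which are permuted by $x\mapsto -x$, defines relations $R_i=\{(x,x')\mid x'-x\in C_i\}$. If these form a scheme, it is called a {\em translation scheme}. We use two standard facts \cite[Section 2.10]{BCN}.
\begin{itemize}
\item[(T1)] The $C_i$ define a scheme if and only if $\widehat G$ has a partition into $d+1$ nonempty {\em dual classes} $C_0^*=\{1\},C_1^*,\dots,C_d^*$ on each of which every function $\chi\mapsto\chi(C_i)$ is constant. In that case $p_{ji}=\chi(C_i)$ for $\chi\in C_j^*$, and the multiplicities are the numbers $|C_j^*|$. The scheme is primitive if and only if $p_{ji}\ne|C_i|$ for all $i,j\ge1$.
\item[(T2)] (Schur) If $\nu$ is an integer coprime to $|G|$, then $x\mapsto\nu x$ permutes the classes of a translation scheme on $G$.
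\end{itemize}

The basic primitive 4-class skew-symmetric schemes are the cyclotomic schemes $\Cyc(q,4)$, $q\equiv5\bmod 8$. Their classes are the cosets of the fourth powers in $\GF(q)^*$, and they split the Paley graphs. Song \cite{Song96} asked whether any other primitive strongly regular graph has such a fission. Ma \cite{Ma} showed that the character tables are of three types. Ma and Wang \cite{MW} computed the intersection numbers, settled the imprimitive case, found all putative pseudocyclic tables and listed the small feasible parameters. In their lists the only primitive schemes known to exist are pseudocyclic, with the tables of the cyclotomic schemes. Feng and Momihara \cite{FM} answered Song's question with an example on $37^3$ vertices, which is again pseudocyclic. They also showed that no primitive example is a translation scheme of prime square order. We know of no earlier primitive example that is not pseudocyclic.

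In this paper we construct such examples and classify the tables of types I and II for translation schemes. Section~\ref{s:lift} contains the construction, which lifts an arbitrary translation scheme from $\GF(q)$ to $\GF(q)^e$. In Section~\ref{s:pseu} it is used to realize further pseudocyclic tables, among them all those on $p^3$ vertices. In Section~\ref{s:typeI} it gives primitive schemes of type I on $(fg)^e$ vertices whenever $f,g$ are odd powers of one prime $p\equiv3\bmod4$ and $e\ge3$ is odd. In Section~\ref{s:class} we prove that these account for all tables of types I and II of primitive translation schemes, on any abelian group, and we deduce the possible orders. Section~\ref{s:table} lists small cases. The classification is not complete for type III, and Section~\ref{s:remark} says exactly what is left.

The arrangement of coordinates in our construction comes from the tensor product constructions of Goldberg \cite{Gol66} and Turyn \cite{Tur71} for skew Hadamard and conference matrices of odd powers. Matrices of this kind with entries from a group have been studied by de Launey and others (see the survey \cite{JK04}), and related functions on abelian groups by Fallon and Iverson \cite{FI}. We claim no novelty for the arrangement itself. The point here is that one map serves all multiplicative characters at once, with a common dual map, so that it transports every translation scheme, cyclotomic or not.

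\section{Character tables and lifting}\label{s:lift}

\noindent
Let $\X$ be a skew-symmetric scheme with relations $R_0,R_1,R_2,R_2^{\T},R_1^{\T}$, and let $k_i$ be the valency of $R_i\cup R_i^{\T}$. Let $r>s$ be the restricted eigenvalues of the strongly regular graph $R_1\cup R_1^{\T}$, with multiplicities $m_1,m_2$, and put $t=-1-r$, $u=-1-s$. We recall the identities
\begin{equation}\label{e:srg}
k_1+k_2=m_1+m_2=n-1,\qquad k_1+m_1r+m_2s=0,\qquad m_1m_2(r-s)^2=nk_1k_2 .
\end{equation}
If $r$ is irrational, the graph is a conference graph: $k_1=k_2=m_1=m_2$ and $r,s=(-1\pm\sqrt n)/2$. Otherwise $r$ and $s$ are integers. The following theorem is due to Ma \cite{Ma}; see also \cite[Theorem 2.1]{MW}.

\begin{thm}\label{t:Ma}
The character table of $\X$, with the multiplicities shown on the right, is
\[
\left[\begin{array}{ccccc}
1&k_1/2&k_2/2&k_2/2&k_1/2\\
1&\rho&\tau&\bar\tau&\bar\rho\\
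1&\sigma&\omega&\bar\omega&\bar\sigma\\
1&\bar\sigma&\bar\omega&\omega&\sigma\\
1&\bar\rho&\bar\tau&\tau&\rho
\end{array}\right]
\begin{array}{c}1\\ m_1/2\\ m_2/2\\ m_2/2\\ m_1/2\end{array},
\qquad\mbox{where }
\begin{cases}
2\rho=r+\sqrt{-y}\\
2\tau=t+\sqrt{-z}\\
2\sigma=s+\sqrt{-b}\\
2\omega=u-\sqrt{-c}.
\end{cases}
\]
Here $y,z,b,c\ge0$ satisfy $m_1y+m_2b=nk_1$ and $m_1z+m_2c=nk_2$. Either $y=c=0$ (type I), or $z=b=0$ (type II), or all four numbers are positive (type III).
\end{thm}

We now describe the lifting. Fix a field $F=\GF(q)$, a nontrivial additive character $\psi$ of $F$, and an odd integer $e\ge3$. We identify $a\in F^e$ with the character $x\mapsto\psi(a\cdot x)$ of $F^e$, and likewise for $F$. Put
\[
w=q^{(e-1)/2},\qquad \kappa=\frac{q^e-1}{q-1},\qquad \ell=\frac{w-1}{q-1}.
\]
Read the positions $1,\dots,e$ cyclically. A {\em tiling} $T$ is a set, possibly empty, of pairwise disjoint pairs $(i,i+1)$, called {\em dominoes}. The positions not covered by a domino are the {\em singles} of $T$. There is an odd number of them, say $i_1<i_2<\dots<i_{2j+1}$. Define
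\begin{align*}
V_T&=\{x\in F^e\mid x_i\ne0\mbox{ for each single }i,\ \ x_i=0\mbox{ for each domino }(i,i+1)\},\\
V_T^*&=\{a\in F^e\mid a_i\ne0\mbox{ for each single }i,\ \ a_{i+1}=0\mbox{ for each domino }(i,i+1)\}.
\end{align*}

\begin{lemma}\label{l:tile}
The sets $V_T$ partition $F^e\setminus\{0\}$, and so do the sets $V_T^*$.
\end{lemma}
\begin{pf}
Every tiling has a single, so $0\notin V_T$. Let $x\ne0$ and choose $h$ with $x_h\ne0$. If $x\in V_T$, then $(h,h+1)$ is not a domino, so $T$ is a tiling of the path $h+1,\dots,h+e$. Going along this path, $T$ is forced: the first position $i$ not yet dealt with is a single if $x_i\ne0$, and it begins a domino if $x_i=0$. This rule never puts a domino over the end of the path, because $x_{h+e}=x_h\ne0$. Hence $x$ lies in exactly one $V_T$. For the sets $V_T^*$, reverse the cyclic order. \hfill $\Box$
\end{pf}

We may therefore define $\varphi,\varphi^*:F^e\to F$ by $\varphi(0)=\varphi^*(0)=0$ and
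\[
\varphi(x)=(-1)^j\,\frac{x_{i_1}x_{i_3}\cdots x_{i_{2j+1}}}{x_{i_2}x_{i_4}\cdots x_{i_{2j}}}\quad(x\in V_T),
\qquad
\varphi^*(a)=\frac{a_{i_1}a_{i_3}\cdots a_{i_{2j+1}}}{a_{i_2}a_{i_4}\cdots a_{i_{2j}}}\quad(a\in V_T^*).
\]
For example, let $e=3$ and $x\neq0$. If no coordinate vanishes, then $\varphi(x)=-x_1x_3/x_2$. Otherwise $\varphi(x)=x_i$ for the unique $i$ with $x_i\ne0$ and $x_{i+1}=0$.

Both maps vanish only at $0$ and commute with multiplication by scalars. So each nonzero element of $F$ has exactly $\kappa$ preimages under either map.

\begin{lemma}\label{l:fourier}
For every function $\eta:F^*\to\mathbb C$ and every nonzero $a\in F^e$,
\begin{equation}\label{e:fourier}
\sum_{x\ne0}\eta(\varphi(x))\,\psi(a\cdot x)
=w\sum_{\xi\in F^*}\eta(\xi)\,\psi(\varphi^*(a)\xi)+\ell\sum_{\xi\in F^*}\eta(\xi).
\end{equation}
\end{lemma}
\begin{pf}
By linearity we may assume that $\eta$ is a multiplicative character. For the trivial character, (\ref{e:fourier}) reads $-1=-w+(w-1)$. Let $\eta$ be nontrivial, set $\eta(0)=0$, and let $\mathcal G(\eta)=\sum_\xi\eta(\xi)\psi(\xi)$ be its Gauss sum. Then
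\[
\sum_{\xi\in F}\eta(\xi)\psi(\alpha\xi)=\mathcal G(\eta)\bar\eta(\alpha)\quad(\alpha\in F),
\qquad
\mathcal G(\eta)\mathcal G(\bar\eta)=\eta(-1)q .
\]
The sum of $\eta(\varphi(x))\psi(a\cdot x)$ over $V_T$ is $\eta(-1)^j$ times a product over the dominoes and singles of $T$. A domino $(i,i+1)$ contributes $q$ if $a_{i+1}=0$, and $0$ otherwise. The single $i_h$ contributes $\mathcal G(\eta)\bar\eta(a_{i_h})$ if $h$ is odd, and $\mathcal G(\bar\eta)\eta(a_{i_h})$ if $h$ is even. So the sum vanishes unless $a\in V_T^*$. There are $(e-1)/2-j$ dominoes, so for $a\in V_T^*$ the sum equals
\[
\eta(-1)^j\,q^{(e-1)/2-j}\,\mathcal G(\eta)^{j+1}\mathcal G(\bar\eta)^j\,\bar\eta(\varphi^*(a))
=w\,\mathcal G(\eta)\,\bar\eta(\varphi^*(a)).
\]
By Lemma~\ref{l:tile} this is the left side of (\ref{e:fourier}). It is also the right side, since $\sum_\xi\eta(\xi)=0$. \hfill $\Box$
\end{pf}

\begin{thm}\label{t:lift}
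Let $\Y$ be a translation scheme on the additive group of $F$, with classes $B_0,\dots,B_d$, dual classes $B_0^*,\dots,B_d^*$ and character table $(p_{ji})$. Then the sets $\varphi^{-1}(B_i)$ are the classes of a primitive translation scheme $\Y^{[e]}$ on $F^e$. For $1\le i,j\le d$, its valencies are $\kappa|B_i|$, its multiplicities are $\kappa|B_j^*|$, and the entries of its character table are
\[
w\,p_{ji}+\ell\,|B_i| .
\]
The class $\varphi^{-1}(B_i)$ is symmetric if and only if $B_i$ is.
\end{thm}
\begin{pf}
We have $-\varphi^{-1}(B_i)=\varphi^{-1}(-B_i)$, which gives the last assertion and shows that negation permutes the classes. Let $i,j\ge1$ and $\varphi^*(a)\in B_j^*$. Lemma~\ref{l:fourier}, applied to the indicator function of $B_i$, shows that the character $a$ has sum $wp_{ji}+\ell|B_i|$ over $\varphi^{-1}(B_i)$. By (T1) we have a scheme, with dual classes $(\varphi^*)^{-1}(B_j^*)$. It is primitive because
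\[
\bigl|\,wp_{ji}+\ell|B_i|\,\bigr|\le(w+\ell)|B_i|=\frac{q^{(e+1)/2}-1}{q-1}\,|B_i|<\kappa|B_i| . \tag*{$\Box$}
\]
\end{pf}

\section{Pseudocyclicity}\label{s:pseu}

\noindent
Let $n\equiv5\bmod8$ and $n=\gamma^2+4h^2$ with $\gamma\equiv1\bmod4$. Denote by $P(n,\gamma)$ the table with first row $(1,\frac{n-1}4,\dots,\frac{n-1}4)$, first column of ones, and principal part
\[
\left[\begin{array}{cccc}
\rho&\tau&\bar\tau&\bar\rho\\
\tau&\bar\rho&\rho&\bar\tau\\
\bar\tau&\rho&\bar\rho&\tau\\
\bar\rho&\bar\tau&\tau&\rho
\end{array}\right],
\qquad\mbox{where }
\begin{cases}
4\rho=-1+\sqrt n+\sqrt{-2n-2\gamma\sqrt n}\\[3pt]
4\tau=-1-\sqrt n+\sqrt{-2n+2\gamma\sqrt n}.
\end{cases}
\]
Ma and Wang \cite[Theorems 3.3 and 3.4]{MW}, who write $g$ for $\gamma$, proved that these are all the putative tables of pseudocyclic 4-class skew-symmetric schemes. They also showed that if $n$ is a prime power and $\gamma$ is coprime to $n$, then $P(n,\gamma)$ is the table of $\Cyc(n,4)$. Lifting realizes tables in which $\gamma$ is not coprime to $n$.

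\begin{thm}\label{t:pseu}
Let $p\equiv5\bmod8$ be a prime and let $m$ be odd. Suppose that $n=p^m=\gamma^2+4h^2$ with $\gamma\equiv1\bmod4$, and let $p^j$ be the largest power of $p$ dividing $\gamma$. If $m-2j$ divides $m$, then $P(n,\gamma)$ is the character table of a primitive 4-class skew-symmetric translation scheme. If $j>0$, the scheme can be chosen so that its strongly regular graphs are not Paley graphs.
\end{thm}
\begin{pf}
Note that $2j<m$. Put $q=p^{m-2j}$ and $\gamma_0=\gamma/p^j$. Then $p^j$ divides $h$, and $q=\gamma_0^2+4(h/p^j)^2$ with $\gamma_0\equiv1\bmod4$ and $\gamma_0$ coprime to $q$. Hence $\Y=\Cyc(q,4)$ has table $P(q,\gamma_0)$. This settles the case $j=0$.

Let $j>0$. Then $e=m/(m-2j)$ is odd and at least $3$, and $w=p^j$. The valencies of $\Y$ are $(q-1)/4$. So by Theorem~\ref{t:lift}, an entry $(-1+\beta)/4$ of the principal part becomes $(-1+w\beta)/4$ in $\Y^{[e]}$. Since $w^2q=n$ and $w\gamma_0=\gamma$, the table of $\Y^{[e]}$ is $P(n,\gamma)$.

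In the symmetrization of $\Y^{[e]}$, the relation between $x$ and $x'$ is decided by whether $\varphi(x'-x)$ is a square. Changing the signs of some coordinates preserves each $V_T$ and multiplies $\varphi$ by $\pm1$, which is a square in $F$. So in both graphs the stabilizer of $0$ contains an elementary abelian group of order $2^e\ge8$. By Carlitz's theorem \cite{Car60}, an automorphism of the Paley graph fixing $0$ is a field automorphism followed by multiplication by a square. These maps form a metacyclic group, and every subgroup of such a group is generated by two elements. Thus our graphs are not Paley graphs. \hfill $\Box$
\end{pf}

For $m=3$ the number $m-2j$ is $3$ or $1$, so the divisibility condition always holds.

\begin{cor}\label{c:cube}
For every prime $p\equiv5\bmod 8$, each putative table $P(p^3,\gamma)$ is realized.
\end{cor}

\section{Schemes of type I}\label{s:typeI}

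\noindent
The schemes of the last section split conference graphs. The remaining part of Song's question is the following.

\paragraph*{Question 1} Does a primitive strongly regular graph that is not a conference graph ever have a 4-class skew-symmetric fission?

\medskip

Let $f,g\equiv3\bmod4$ be positive integers and let $e\ge1$ be odd. Put
\[
N=fg,\qquad n=N^e,\qquad w=N^{(e-1)/2},\qquad \kappa=\frac{n-1}{N-1},\qquad\ell=\frac{w-1}{N-1}.
\]
Denote by $P_I(f,g,e)$ the table of type I in Theorem~\ref{t:Ma} with
\begin{equation}\label{e:PI}
\begin{aligned}
k_1&=\kappa(f-1), &\quad m_1&=\kappa(g-1), &\quad r&=(w+\ell)(f-1), &\quad b&=n/g,\\
k_2&=\kappa f(g-1), & m_2&=\kappa g(f-1), & s&=-w+\ell(f-1), & z&=nf .
\end{aligned}
\end{equation}
Since $m_2>m_1$, this table is never pseudocyclic. For $e=1$ we have $r=k_1$, and we recover the imprimitive table of \cite[Section 4]{MW}. The next theorem answers Question 1.

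\begin{thm}\label{t:typeI}
Let $f$ and $g$ be odd powers of a prime $p\equiv3\bmod4$, and let $e\ge3$ be odd. Then $P_I(f,g,e)$ is the character table of a primitive 4-class skew-symmetric translation scheme on the elementary abelian group of order $(fg)^e$.
\end{thm}
\begin{pf}
We start from the wreath product of two Paley tournaments, as in \cite{Song96}. For any prime powers $f,g\equiv3\bmod4$, let $S_f$ and $S_g$ be the sets of nonzero squares of $\GF(f)$ and $\GF(g)$. In the group $\GF(f)\times\GF(g)$ put
\[
B_1=S_f\times\{0\},\qquad B_2=\GF(f)\times S_g,\qquad B_3=-B_2,\qquad B_4=-B_1 .
\]
By the value of the quadratic Gauss sum, the pair $(\chi(B_1),\chi(B_2))$ is
\[
\left(\frac{f-1}2,\ \frac{-f\pm f\sqrt{-g}}2\right)
\qquad\mbox{or}\qquad
\left(\frac{-1\pm\sqrt{-f}}2,\ 0\right),
\]
according as the nontrivial character $\chi$ is trivial on $\GF(f)\times\{0\}$ or not. By (T1) these sets define a skew-symmetric scheme $\Y$ with table $P_I(f,g,1)$.

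Now let $f$ and $g$ be powers of $p$. Then $\GF(f)\times\GF(g)$ is isomorphic to the additive group of $\GF(N)$, and Theorem~\ref{t:lift} applies with $q=N$. The scheme $\Y^{[e]}$ is primitive and skew-symmetric, with the valencies and multiplicities of (\ref{e:PI}). Its entries are
\begin{align*}
2\rho&=(w+\ell)(f-1), & 2\tau&=-wf+\ell f(g-1)+wf\sqrt{-g},\\
2\sigma&=-w+\ell(f-1)+w\sqrt{-f}, & 2\omega&=\ell f(g-1).
\end{align*}
As $w^2f=n/g$ and $w^2f^2g=nf$, this is $P_I(f,g,e)$. \hfill $\Box$
\end{pf}

\section{Classification of translation schemes}\label{s:class}

\noindent
In this section $\X$ is a 4-class skew-symmetric translation scheme on an abelian group $G$ of order $n$, with nontrivial classes $\pm C_1,\pm C_2$. Put $D_i=C_i\cup-C_i$. Let $v_i$ be the function equal to $1$ on $C_i$, to $-1$ on $-C_i$, and to $0$ elsewhere. By Theorem~\ref{t:Ma}, the nontrivial characters form two sets $D_1^*,D_2^*$, of sizes $m_1,m_2$, on which we have the following values:
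\[
\begin{array}{c|cccc}
 &\chi(D_1)&\chi(D_2)&\hat v_1(\chi)&\hat v_2(\chi)\\\hline
\chi\in D_1^*&r&t&\pm\sqrt{-y}&\pm\sqrt{-z}\\
\chi\in D_2^*&s&u&\pm\sqrt{-b}&\pm\sqrt{-c}
\end{array}
\]

\begin{lemma}\label{l:odd}
We have $k_1\equiv k_2\equiv2\bmod4$, and so $n\equiv1\bmod4$.
\end{lemma}
\begin{pf}
The relation $x'-x\in C_1\cup C_2$ is a tournament on $G$. For $x\in C_i$, the number of out-neighbors of $x$ in $C_i$ is a sum of two intersection numbers, so it does not depend on $x$. Thus $C_i$ carries a regular tournament, and $|C_i|=k_i/2$ is odd. \hfill $\Box$
\end{pf}

The next lemma adapts the classical argument for abelian skew Hadamard difference sets \cite{Joh66,CM72}. Write $\zeta_k$ for a primitive $k$-th root of unity. For an odd prime $p$, the only quadratic subfield of $\Q(\zeta_{p^a})$, $a\geq1$, is $\Q(\sqrt{p^*})$, where $p^*=(-1)^{(p-1)/2}p$.

\begin{lemma}\label{l:field}
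\begin{enumerate}
\item\label{l:field1} If $r$ is irrational, then $n=p^m$ for a prime $p\equiv5\bmod8$ and an odd $m$, and $\X$ is of type III.
\item\label{l:field2} If $r$ is an integer, then there are squarefree integers $d_1,d_2>0$ such that all values of $\hat v_i$ are rational multiples of $\sqrt{-d_i}$. If $D_i$ contains an element whose order is a power of the prime $p$, then $d_i=p$ and $p\equiv3\bmod4$.
\end{enumerate}
\end{lemma}
\begin{pf}
For $\nu$ coprime to $n$, the automorphism $\zeta_n\mapsto\zeta_n^\nu$ sends $\chi(C)$ to $\chi(\nu C)$. Suppose that $D_i$, and hence $C_i$, contains an element $x$ of order $p^a$. If $\nu\equiv1\bmod p^a$, then $\nu C_i$ is a class containing $x$ by (T2), so $\nu C_i=C_i$. Therefore
\begin{equation}\label{e:cond}
\chi(D_i),\ \hat v_i(\chi)\in\Q(\zeta_{p^a})\qquad\mbox{for all }\chi\in\widehat G .
\end{equation}

(\ref{l:field1}) Both $r$ and $t$ generate $\Q(\sqrt n)$. By (\ref{e:cond}), $\Q(\sqrt n)=\Q(\sqrt{p^*})$ for every prime $p$ dividing $n$. So $n=p^m$ with $m$ odd. Lemma~\ref{l:odd} with $k_1=(n-1)/2$ gives $n\equiv5\bmod8$, and hence $p\equiv5\bmod8$. The numbers $r/2$ and $s/2$ have trace $-1/2$, so neither is an algebraic integer. This excludes types I and II.

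(\ref{l:field2}) All $\chi(D_i)$ are rational, so $\nu D_i=D_i$ by Fourier inversion. Thus $\nu C_i=\varepsilon_i(\nu)C_i$, where $\varepsilon_i$ is a character of $(\mathbb Z/n\mathbb Z)^*$ with values $\pm1$ and $\varepsilon_i(-1)=-1$. Consequently
\begin{equation}\label{e:eps}
v_i(\nu x)=\varepsilon_i(\nu)v_i(x),\qquad \hat v_i(\chi^\nu)=\varepsilon_i(\nu)\hat v_i(\chi).
\end{equation}
The kernel of $\varepsilon_i$ has an imaginary quadratic fixed field $\Q(\sqrt{-d_i})$, and (\ref{e:eps}) shows that $\hat v_i(\chi)\in\Q\sqrt{-d_i}$. Since $\hat v_i$ is not identically zero, the last assertion follows from (\ref{e:cond}). \hfill $\Box$
\end{pf}

We can now prove the converse of Theorem~\ref{t:typeI}.

\begin{thm}\label{t:class}
A table of type I or II is the character table of a translation scheme if and only if it is $P_I(f,g,e)$, where $f,g\equiv3\bmod4$ are prime powers, $e$ is odd, and one of the following holds:
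\begin{enumerate}
\item $e=1$, in which case the scheme is imprimitive;
\item $e\ge3$ and $f,g$ are powers of the same prime, in which case the scheme is primitive.
\end{enumerate}
In particular, no translation scheme has a table of type II.
\end{thm}
\begin{pf}
The schemes were constructed in the proof of Theorem~\ref{t:typeI}. Conversely, let $\X$ be of type I or II. By Lemma~\ref{l:field}, $r$ and $s$ are integers. We treat the two types together by dropping the convention $r>s$ and numbering $D_1^*,D_2^*$ so that $y=c=0$. Then $b=nk_1/m_2$ and $z=nk_2/m_1$, and the type is I if $r>s$ and II if $r<s$.

Since $(s+\sqrt{-b})/2$ is an algebraic integer, $b$ is an integer and $b\equiv-s^2\bmod4$. Write $\hat v_1=\sqrt{-b}\,v^*$. The function $v^*$ is $\pm1$ on $D_2^*$ and $0$ elsewhere, and $v^*(\bar\chi)=-v^*(\chi)$. Fourier inversion gives
\begin{equation}\label{e:inv}
\sum_{\chi}v^*(\chi)\bar\chi(x)=\frac{n}{\sqrt{-b}}\,v_1(x).
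\end{equation}
The left side is an algebraic integer, so $b$ divides $n^2$. Hence $b$ is odd, and $b\equiv3\bmod4$. In the same way $z$ divides $n^2$ and $z\equiv3\bmod4$.

Define positive rational numbers
\[
f=z/n=k_2/m_1,\qquad g=n/b=m_2/k_1,\qquad N=fg .
\]
As $n\equiv1\bmod4$, neither $f$ nor $g$ is $1$, and each is congruent to $3$ modulo $4$ if it is an integer. The first identity in (\ref{e:srg}) becomes $k_1(g-1)=m_1(f-1)$, so $f-1$ and $g-1$ have the same sign. Interchanging the subscripts $1$ and $2$ on both the $D_i$ and the $D_j^*$ preserves $r-s$ and the condition $y=c=0$, and it replaces $(f,g)$ by $(1/g,1/f)$. So we may assume that $f,g>1$. With $\kappa=k_1/(f-1)$ we get
\[
k_1=\kappa(f-1),\quad k_2=\kappa f(g-1),\quad m_1=\kappa(g-1),\quad m_2=\kappa g(f-1),\quad n-1=\kappa(N-1).
\]
Put $w=(r-s)/f$. The other two identities in (\ref{e:srg}) give
\begin{equation}\label{e:w}
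n=Nw^2,\qquad s=-w+\frac{(f-1)(w-1)}{N-1}.
\end{equation}
It remains to determine $f$, $g$ and $w$. By Lemma~\ref{l:field}\,(\ref{l:field2}), every prime divisor of $n$ is $d_1$ or $d_2$, so there are two cases.

\medskip
{\em Case 1: $n=p^m$.} As $b$ and $z$ divide $n^2$, the numbers $f$ and $g$ are powers of $p$. Write $f=p^\alpha$ and $N=p^a$, where $0<\alpha<a$. Let $\delta=\gcd(\alpha,a)$, so that $\delta\le a/2$ and $\gcd(f-1,N-1)=p^\delta-1$. Since $k_1=(n-1)(f-1)/(N-1)$ is an integer,
\[
M=\frac{p^a-1}{p^\delta-1}\quad\mbox{divides}\quad p^m-1 .
\]
We have $M>p^{a-\delta}\ge p^{a/2}$. The order of $p$ modulo $M$ is therefore a divisor of $a$ exceeding $a/2$, and so equals $a$. Thus $a$ divides $m$, say $n=N^e$. Now $\kappa=1+N+\dots+N^{e-1}\equiv e\bmod2$, and $\kappa(f-1)\equiv2\bmod4$ by Lemma~\ref{l:odd}. So $e$ is odd, and $w=\pm N^{(e-1)/2}$ by (\ref{e:w}).

Suppose that $w<0$. Then $w\equiv-1\bmod (N-1)$, and the integrality of $s$ shows that $N-1$ divides $2(f-1)$. This is impossible since $N\ge3f$. Hence $w=N^{(e-1)/2}$, and the table is $P_I(f,g,e)$.

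\medskip
{\em Case 2: $n$ has two prime divisors.} These are $d_1$ and $d_2$. Let $G_i$ be the Sylow $d_i$-subgroup and $n_i=|G_i|$. Then $G=G_1\times G_2$ and $\widehat G=\widehat G_1\times\widehat G_2$. By Lemma~\ref{l:field}\,(\ref{l:field2}), $G_i\setminus\{0\}\subseteq D_i$. A character $\chi\in\widehat G_1$ takes values in $\Q(\zeta_{n_1})$, which does not contain $\sqrt{-d_2}$, so $\hat v_2(\chi)=0$. Hence $\widehat G_1\setminus\{1\}\subseteq D_2^*$, and similarly $\widehat G_2\setminus\{1\}\subseteq D_1^*$.

We claim that the $d_1$-part of $b$ is $n_1$. For $1\ne\chi\in\widehat G_1$ consider
\[
S(\chi)=\sum_{x\in G_1}v_1(x)\chi(x)=\frac1{n_2}\sum_{\chi'\in\widehat G_2}\hat v_1(\chi\chi').
\]
The first expression equals $1+2\chi(C_1\cap G_1)$, a nonzero algebraic integer. The second is an integer multiple of $\sqrt{-b}/n_2$. So $|S(\chi)|^2$ is a positive integer divisible by the $d_1$-part of $b$. By Parseval's identity on $G_1$, these $n_1-1$ integers have sum $n_1(n_1-1)$. So the $d_1$-part of $b$ is at most $n_1$. The same argument applies to the odd function $v^*$ on $\widehat G$, which is $\pm1$ on $\widehat G_1\setminus\{1\}$ and has the transform (\ref{e:inv}). It shows that the $d_1$-part of $n^2/b$ is at most $n_1$, and the claim follows. Likewise the $d_2$-part of $z$ is $n_2$.

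It follows that $f$ is a power of $d_1$ and $g$ is a power of $d_2$. By (\ref{e:w}),
\[
n_1=fw_1^2,\qquad n_2=gw_2^2,\qquad |w|=w_1w_2,
\]
where $w_i$ is a power of $d_i$, possibly with negative exponent. In fact both $w_i$ are integers. For $w_2$ this holds because $fw=r-s$ is an integer. For $w_1$ it suffices to show that $gw=n/(r-s)$ is an integer. By Fourier inversion, for $x\ne0$ the number
\[
k_1-s+(r-s)\sum_{\chi\in D_1^*}\bar\chi(x)
\]
is $n$ if $x\in D_1$ and $0$ if $x\in D_2$. Subtracting shows that $n/(r-s)$ is an algebraic integer, as required.

The sum of $\chi(D_1)$ over $\chi\in\widehat G_1$ is $n_1|D_1\cap G_2|=0$. So $k_1+(n_1-1)s=0$, and (\ref{e:srg}) gives
\[
m_1(r-s)=-k_1-(n-1)s=\frac{k_1n_1(n_2-1)}{n_1-1}.
\]
In particular $w>0$. Substituting $m_1/k_1=(g-1)/(f-1)$ and $r-s=fw_1w_2$, we obtain
\[
(g-1)\,w_2\,(fw_1^2-1)=(f-1)\,w_1\,(gw_2^2-1).
\]
Hence $w_1$ divides $g-1$ and $w_2$ divides $f-1$. Dividing the equation by $(f-1)(g-1)w_1w_2$ gives
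\[
w_1+\frac{w_1-w_1^{-1}}{f-1}=w_2+\frac{w_2-w_2^{-1}}{g-1}.
\]
If $w_1>w_2$, then $w_1-w_2<w_2/(g-1)\le w_2/w_1<1$, which is absurd. The case $w_2>w_1$ is symmetric. So $w_1=w_2$, and these coprime integers are both $1$. Thus $w=1$, and the table is $P_I(f,g,1)$. \hfill $\Box$
\end{pf}

For type III we obtain a restriction on the order. The exclusion of $p^2$ vertices is contained in \cite[Section 3]{FM}; we give a different short proof.

\begin{prop}\label{p:III}
If $\X$ is of type III and $r$ is an integer, then $n=p^m$ for a prime $p\equiv3\bmod4$ and an even $m\ge4$.
\end{prop}
\begin{pf}
Let $p$ be a prime divisor of $n$ and let $\chi$ have order $p$. Both $\hat v_1(\chi)$ and $\hat v_2(\chi)$ are nonzero elements of $\Q(\zeta_p)$. So $d_1=d_2=p\equiv3\bmod4$, and $p$ is the only prime divisor of $n$. By Lemma~\ref{l:odd}, $n=p^m$ with $m$ even.

Suppose that $m=2$, and recall that $\nu D_i=D_i$ for all $\nu$ coprime to $p$. If $G$ is cyclic, then some $D_i$ is the set of elements of order $p$. In that case $\hat v_i$ vanishes at the characters of order $p$, which is impossible in type III. So $G=\GF(p)^2$, and $D_1\cup\{0\}$ is a union of $h$ lines through $0$. Here $h$ is odd by Lemma~\ref{l:odd}.

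Put $\chi_a(x)=\zeta_p^{\det(a,x)}$. For $a\ne0$, the sum $\chi_a(D_1)$ is $p-h$ if $a\in D_1$ and $-h$ otherwise. So $D_1^*=\{\chi_a\mid a\in D_1\}$. The substitution $(a,x)\mapsto(-x,a)$ changes the sign of
\[
\sum_a v_1(a)\hat v_1(\chi_a)=\sum_{a,x}v_1(a)v_1(x)\zeta_p^{\det(a,x)},
\]
so this sum is $0$. On the other hand, by (\ref{e:eps}) the term $v_1(a)\hat v_1(\chi_a)$ is constant on the nonzero points of each of the $h$ lines, with value $\pm\sqrt{-y}$. The sum is therefore an odd multiple of $(p-1)\sqrt{-y}$. This forces $y=0$, a contradiction. \hfill $\Box$
\end{pf}

\begin{thm}\label{t:orders}
A primitive 4-class skew-symmetric translation scheme has prime power order $p^m$, and one of the following holds:
\begin{enumerate}
\item\label{o1} $p\equiv5\bmod8$, $m$ is odd, and the scheme is pseudocyclic;
\item\label{o2} $p\equiv3\bmod4$, $m\ge4$ is even, and the scheme is not pseudocyclic.
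\end{enumerate}
Every order in {\rm(\ref{o1})} occurs. An order in {\rm(\ref{o2})} occurs with a table of type I if and only if $m$ is not a power of $2$.
\end{thm}
\begin{pf}
If $r$ is irrational, Lemma~\ref{l:field} gives (\ref{o1}). Otherwise Theorem~\ref{t:class} and Proposition~\ref{p:III} give the order in (\ref{o2}). In that case $n\equiv1\bmod8$, so $k_1\ne k_2$ by Lemma~\ref{l:odd}. A pseudocyclic scheme has equal nontrivial valencies, so the scheme is not pseudocyclic.

The orders in (\ref{o1}) are those of the schemes $\Cyc(p^m,4)$. In (\ref{o2}), a table of type I requires $m$ to have an odd divisor $e\ge3$, by Theorem~\ref{t:class}. Given such a divisor, $m/e$ is even, and Theorem~\ref{t:typeI} applies with $f=p$ and $g=p^{m/e-1}$. \hfill $\Box$
\end{pf}

\section{Lists of small parameters}\label{s:table}

\noindent
By Theorem~\ref{t:class}, primitive translation schemes of type I on at most $10^6$ vertices have exactly five character tables. They are shown in Table~\ref{table1}, where $\mu=k_1+rs$ and $\lambda=\mu+r+s$ are the usual parameters of the graph $R_1\cup R_1^{\T}$.

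\begin{table}[th]
\caption{Primitive translation schemes of type I on at most $10^6$ vertices}\label{table1}
\begin{center}
\begin{tabular}{lllllll}
$(f,g,e)$ & $n$ & $k_1$ & $\lambda$ & $\mu$ & $r^{m_1}$ & $s^{m_2}$\\\hline
$(3,3,3)$ & 729 & 182 & 55 & 42 & $20^{182}$ & $(-7)^{546}$\\
$(3,3,5)$ & 59049 & 14762 & 3781 & 3660 & $182^{14762}$ & $(-61)^{44286}$\\
$(7,7,3)$ & 117649 & 14706 & 2063 & 1806 & $300^{14706}$ & $(-43)^{102942}$\\
$(3,27,3)$ & 531441 & 13286 & 415 & 330 & $164^{172718}$ & $(-79)^{358722}$\\
$(27,3,3)$ & 531441 & 172718 & 57535 & 55458 & $2132^{13286}$ & $(-55)^{518154}$\\\hline
\end{tabular}
\end{center}
\end{table}

The first row is marked as open in \cite[Table 2]{MW}. The table $P(125,5)$, marked as open in \cite[Table 1]{MW}, is realized by $\Cyc(5,4)^{[3]}$. Every other open entry of those two lists has an order that is not a prime power. By Theorem~\ref{t:orders}, none of them is realized by a translation scheme. So for translation schemes both lists are now completely decided.

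\section{Concluding Remarks}\label{s:remark}

\paragraph{Remark 1}
One would like to know all character tables of 4-class skew-symmetric translation schemes. We have settled types I and II, but two questions about type III remain. First, we do not know whether $P(p^m,\gamma)$ is realized when $m-2j$ does not divide $m$, in the notation of Theorem~\ref{t:pseu}. The smallest such case is $p^m=5^5$ with $j=1$. Second, we have neither constructed nor excluded type III with integral $r$ on the orders allowed by Proposition~\ref{p:III}. This second question is the only reason why Theorem~\ref{t:orders} leaves the orders $p^{2^k}$, with $p\equiv3\bmod 4$ and $k\ge2$, undecided. Our nonexistence proofs use the group throughout and do not extend to other schemes.

\paragraph{Remark 2}
Theorem~\ref{t:lift} is not limited to four classes. Merging $B_2$ and $B_3$ in the proof of Theorem~\ref{t:typeI} gives a nonsymmetric 3-class scheme. Its lifts are primitive nonsymmetric 3-class schemes of odd order, the smallest having $729$ vertices and valencies $91,91,546$. The primitive nonsymmetric 3-class schemes surveyed in \cite{FM} all have even order.

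\paragraph{Remark 3}
Lifting the scheme whose classes are the single elements of $\GF(q)$ gives a pseudocyclic scheme with $q-1$ classes on $q^e$ vertices. For even $q>2$ each class is a strongly regular graph with restricted eigenvalues $\ell\pm w$. The pairs $(q,e)=(16,3)$, $(16,5)$ and $(8,7)$ give the eigenvalues of three schemes that Ikuta and Munemasa \cite{IM} found by cyclotomy; see \cite{FWX} for infinite families extending theirs. We have not compared these schemes up to isomorphism.

\end{document}
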